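\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\diag}{diag}

\title{Real Matrices as Combinations of Three Orthogonal Matrices:\\ A Proof by Plane Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Pang recently answered a question recorded by Zhan by showing that three orthogonal matrices are enough to express any real square matrix as a linear combination. We give a short proof that needs only the singular value decomposition and one $2\times2$ identity. It also shows that every real contraction is a convex combination of three orthogonal matrices.
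\end{abstract}

\section{Introduction}

The orthogonal matrices of order $n$ span the space of all real matrices of order $n$. That space has dimension $n^2$, but far fewer than $n^2$ summands are needed if they may be chosen to suit the matrix being represented. The problem is to find the smallest number that always works.

Over the complex field two unitary matrices are enough; see Wu \cite{Wu1994}. Over the real field, Zhan \cite{Zhan2001} obtained the bound $n$, Li and Poon \cite{LiPoon2002} obtained the bound four, and Zhan \cite[Question~22]{Zhan2007} recorded the question of whether four can be lowered. Li, Zhang, and Li \cite{LiZhangLi2022} described the combinations of two orthogonal matrices and showed that these do not cover all matrices when $n\geq3$. Pang \cite{Pang2026} then settled the question by proving that three terms are enough. That proof subtracts a multiple of a Householder reflection so that the singular values, apart from the extreme ones, become equal in pairs. The reflection is found by solving an inverse eigenvalue problem for a rank-one perturbation, and the remainder is split by a separate two-term construction. Both steps distinguish odd from even $n$, and repeated singular values require a further limiting argument.

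We prove Pang's theorem by applying a single step twice. The step acts on independent diagonal blocks of order at most two, and two applications turn the diagonal matrix of singular values into a scalar matrix. No inverse eigenvalue problem or limit is needed, and all $n$ are treated together. The coefficients are explicit and nonnegative, and their sum can be made equal to the spectral norm, which is the least possible value.

The plan of pairing the singular values, and the appearance of their alternating sum, come from \cite{Pang2026}; for $n=3$ the pairing idea is also used by Song, Chen, and Liu \cite[Lemma~15]{SongChenLiu2023}. Using partial sums to split a diagonal matrix into two staggered families of $2\times2$ blocks is a familiar device in additive problems, such as those on projections and square-zero matrices surveyed in \cite{Wu1994}. Our contribution is the observation that each of the two families can be removed at the cost of only one orthogonal summand.

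\section{Preliminaries}

We write $M_n(\R)$ for the real matrices of order $n$, $O(n)$ for the orthogonal ones, and $\|A\|$ for the spectral norm of $A$, that is, its largest singular value. For $t=(t_1,\ldots,t_{n+1})\in\R^{n+1}$, put
\[
D(t)=\diag(t_1+t_2,\ t_2+t_3,\ \ldots,\ t_n+t_{n+1})\in M_n(\R).
\]

The following lemma amounts to drawing a triangle with three given sides. Its case $u=v$ is the rotation-block calculation behind the two-term construction in \cite[Appendix~A]{Pang2026}; see also \cite{LiZhangLi2022}.

\begin{lemma}\label{lem:plane}
Let $u,v\geq0$ and $0\leq x\leq2c$. Then there are $P,W\in O(2)$ such that
\[
\diag(u+x,\,v+x)=P\diag(u+c,\,v+c)\,P+cW.
\]
\end{lemma}

Both outer factors are $P$, with no transpose. The short proof is in Appendix~\ref{app:proof}.

\section{Main result}

Used on disjoint blocks, Lemma~\ref{lem:plane} replaces every second entry of $t$ by a constant.

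\begin{lemma}\label{lem:step}
Let $t_1,\ldots,t_{n+1}\geq0$, and let $J$ be either the set of odd indices or the set of even indices in $\{1,\ldots,n+1\}$. Suppose that $t_j\leq2c$ for all $j\in J$, and that $t_j\in\{0,2c\}$ for $j\in J\cap\{1,n+1\}$. Let $t'$ be obtained from $t$ by replacing $t_j$ with $c$ for every $j\in J$. Then there are $P,W\in O(n)$ such that
\[
D(t)=P\,D(t')\,P+cW.
\]
\end{lemma}

\begin{proof}
Exactly one of any two consecutive indices lies in $J$. Hence the sets $\{j-1,j\}\cap\{1,\ldots,n\}$, for $j\in J$, partition the diagonal positions. We construct $P$ and $W$ block by block.

If $1<j<n+1$, the blocks of $D(t)$ and $D(t')$ are
\[
\diag(t_{j-1}+t_j,\ t_{j+1}+t_j)\qquad\text{and}\qquad\diag(t_{j-1}+c,\ t_{j+1}+c),
\]
and Lemma~\ref{lem:plane} supplies the blocks of $P$ and $W$. If $j\in\{1,n+1\}$, the blocks of $D(t)$ and $D(t')$ have order one and differ by $t_j-c=\pm c$. Here we take $1$ for the block of $P$ and $\pm1$ for the block of $W$.
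\end{proof}

\begin{theorem}\label{thm:main}
For every $n\geq1$, every $A\in M_n(\R)$ is a real linear combination of three real orthogonal matrices. More precisely, let $s_1\geq\cdots\geq s_n$ be the singular values of $A$, let $\Delta=s_1-s_2+\cdots+(-1)^{n-1}s_n$, and let $r\geq\|A\|$. Then $0\leq\Delta\leq r$, and there are $U,V,W\in O(n)$ such that
\[
A=\frac r2\,U+\frac{\Delta}{2}\,V+\frac{r-\Delta}{2}\,W.
\]
\end{theorem}

\begin{proof}
Multiplication on either side by an orthogonal matrix preserves $O(n)$. By the singular value decomposition we may therefore assume that $A=\diag(s_1,\ldots,s_n)$.

Put $t_{n+1}=0$ and $t_i=s_i-t_{i+1}$ for $i=n,\ldots,1$. Then $A=D(t)$ and $t_1=\Delta$. Since $t_n=s_n\geq0$ and $t_i-t_{i+2}=s_i-s_{i+1}\geq0$ for $i<n$, we have
\[
t_1\geq t_3\geq\cdots\geq0,\qquad t_2\geq t_4\geq\cdots\geq0.
\]
Let $a=\Delta/2$ and $b=(r-\Delta)/2$. Then $2a=t_1$ and $2b\geq s_1-t_1=t_2$; in particular, $a,b\geq0$.

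Apply Lemma~\ref{lem:step} first to the odd indices with $c=a$, and then to the even indices with $c=b$. The conditions at the two ends hold because $t_1=2a$ and $t_{n+1}=0$. We obtain $P,Q,V,W_0\in O(n)$ with
\begin{align*}
D(t_1,t_2,t_3,t_4,\ldots)&=P\,D(a,t_2,a,t_4,\ldots)\,P+aV,\\
D(a,t_2,a,t_4,\ldots)&=Q\,D(a,b,a,b,\ldots)\,Q+bW_0.
\end{align*}
But $D(a,b,a,b,\ldots)=(a+b)I_n$, so
\[
A=(a+b)\,PQ^2P+aV+b\,PW_0P.
\]
This is the required formula, with $U=PQ^2P$ and $W=PW_0P$.
\end{proof}

The three coefficients add up to $r$. By the triangle inequality, the absolute values of the coefficients in any representation of $A$ by orthogonal matrices add up to at least $\|A\|$, so the choice $r=\|A\|$ is optimal. The choice $r=1$ gives the following.

\begin{corollary}\label{cor:convex}
Every $A\in M_n(\R)$ with $\|A\|\leq1$ is a convex combination of three real orthogonal matrices.
\end{corollary}

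We also recover the exact count given in \cite{Pang2026}. The lower bound for $n\geq3$ is due to Li, Zhang, and Li \cite{LiZhangLi2022}; we include an argument for completeness.

\begin{corollary}\label{cor:count}
The least $k$ such that every matrix in $M_n(\R)$ is a real linear combination of $k$ orthogonal matrices is $\min\{n,3\}$.
\end{corollary}

\begin{proof}
The case $n=1$ is clear. For $n=2$, two terms are enough by the singular value decomposition, since $I_2$ and $\diag(1,-1)$ span the diagonal matrices. One term cannot give a nonzero singular matrix.

For $n\geq3$, the upper bound is Theorem~\ref{thm:main}. Suppose that $X=\alpha U+\beta V$ with $U,V\in O(n)$, and put $Q=U^TV$. Then
\[
X^TX=(\alpha^2+\beta^2)I_n+\alpha\beta(Q+Q^T).
\]
In a suitable orthonormal basis, $Q$ is a direct sum of plane rotations and blocks $\pm1$. Each rotation contributes two equal eigenvalues to $X^TX$, so a simple eigenvalue of $X^TX$ must equal $(\alpha+\beta)^2$ or $(\alpha-\beta)^2$. Thus $X^TX$ has at most two simple eigenvalues, and $X\neq\diag(1,2,\ldots,n)$.
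\end{proof}

\appendix
\section{Proof of the preliminary lemma}\label{app:proof}

\begin{proof}[Proof of Lemma \ref{lem:plane}]
Identify $\R^2$ with $\C$, put $g=(u+v)/2$ and $h=(u-v)/2$, and let $P$ be the rotation $z\mapsto e^{i\theta}z$. Then
\begin{align*}
\diag(u+x,\,v+x)&:\ z\mapsto(g+x)z+h\bar z,\\
P\diag(u+c,\,v+c)\,P&:\ z\mapsto(g+c)e^{2i\theta}z+h\bar z.
\end{align*}
The difference of these maps is multiplication by $w(\theta)=g+x-(g+c)e^{2i\theta}$. Since
\[
|w(0)|=|x-c|\leq c\leq2g+x+c=|w(\pi/2)|,
\]
the intermediate value theorem gives a $\theta$ with $|w(\theta)|=c$. For this $\theta$, the difference is $c$ times a rotation $W$.
\end{proof}

\end{document}
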